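\documentclass[aps,prl,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact scaling functions for Gaussian matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling hypothesis of Vanhecke \emph{et al.}\ asserts that matrix product state (MPS) data near a critical point collapse when lengths are measured with a gap $\delta$ of the transfer-matrix spectrum. We prove this for the energy-optimal real Gaussian MPS of the transverse-field Ising chain, and compute the scaling functions of the correlation length, the order parameter $M$ and the entanglement entropy. Let $\Delta^2$ be the energy variance per site and $\tau=(1-g)/\Delta$ the scaled field. Then $M/\Delta^{1/8}$ tends to a function $\tilde M$ with $8\tau\,d\log\tilde M/d\tau=1-4\arccos^2\tau/[\pi^2(1-\tau^2)]$ and $\tilde M(0)^8=2e^{-7\zeta(3)/2\pi^2}$. This function vanishes with exponent $1/4$ in $\tau$, and with the mean-field exponent $1/2$ in $(1-g)/\delta$.
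\end{abstract}

\maketitle

\noindent\emph{Introduction.} A simulation of a critical system always has a cutoff, and scaling theory turns that cutoff into a tool. For Monte Carlo methods it is the system size \cite{Fisher1972}. For uniform matrix product states (MPS) it is the bond dimension $D$, which induces a length of its own \cite{Nishino1996,Tagliacozzo2008,Pollmann2009}. The effect of $D$ is harder to control, because it is defined by a nonlinear optimization and not by a geometry.

Let $\epsilon_1\le\epsilon_2\le\dots$ be the inverse correlation lengths of the MPS transfer matrix, and $\xi=1/\epsilon_1$. Building on Refs.~\cite{Zauner2015,Rams2018}, Vanhecke \emph{et al.}\ \cite{Vanhecke2019} proposed a gap such as $\delta=\epsilon_2-\epsilon_1$ as the analogue of the inverse system size. For the Ising class their hypothesis says that
\begin{equation}\label{eq:hyp}
\delta\xi,\qquad M\delta^{-1/8},\qquad S+\tfrac1{12}\log\delta
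\end{equation}
depend only on the distance to the critical point divided by $\delta$. Here $M$ is the order parameter and $S$ the half-chain entropy. They also stated that the scaling functions have mean-field singularities, as seen at fixed $D$ in Ref.~\cite{Liu2010}. Later work has modelled the perturbation caused by $D$ \cite{Schneider2024} and identified it numerically \cite{Hodgkiss2026}. We know of no variational class for which the hypothesis has been proved or its scaling functions calculated.

Free fermions are the natural place to try. Tsang \cite{Tsang1979} solved Baxter's variational equations \cite{Baxter1978} for the classical Ising model numerically in a spinor representation, and observed a crossover scaling law. Rams \emph{et al.}\ \cite{Rams2015} truncated an exact Gaussian MPS and found numerically a quadratic spacing of the lowest transfer-matrix levels. Gaussian MPS for the Ising chain have also been optimized numerically \cite{Mortier2022}, and explicit non-optimal sequences are known \cite{Jones2021}.

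In this paper we prove the hypothesis for the optimal real Gaussian MPS of the Ising chain. The stationarity condition is an equioscillation problem, which we linearize with an elliptic integral in the manner of Chebyshev and Zolotarev \cite{Akhiezer}. We then take the scaling limit of each quantity in Eq.~\eqref{eq:hyp}. The theorem does not cover the optimum over all MPS, which uses its bond dimension more efficiently \cite{FrancoRubio2022}.\vspace{0.2cm}

\noindent\emph{Entanglement scaling theorem.} Consider $H=-\sum_j(\sigma^x_j\sigma^x_{j+1}+g\sigma^z_j)$ with $g>0$, and put
\[
z=e^{ik},\quad h=g-z,\quad \bar h=g-1/z,\quad x=h\bar h=y^2 .
\]
A real, translation-invariant, pure Gaussian state is specified by a symbol $\phi(z)$ with real Fourier coefficients and $|\phi|=1$ on the unit circle. Its energy density is
\[
e=-\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\Re\frac h\phi ,
\]
and the ground state has $\phi=h/y$.

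We use the standard dictionary \cite{Kraus2010,Schuch2019,Bultinck2017,Rams2015}. Gaussian MPS with $d$ Majorana modes per bond correspond to rational symbols of degree $d$. If $z_j=e^{-\eta_j}$ are the zeros and poles of $\phi$ in the unit disk, the $\epsilon_i$ are the sums of distinct $\eta_j$. For odd $d$ we take a symmetry-broken component, which retains only the sums with an even number of terms. The correlator $\langle\sigma^x_0\sigma^x_r\rangle$ is the $r\times r$ Toeplitz determinant of $-\phi/z$ \cite{Pfeuty1970}, and its limit is $M^2$.

The \emph{optimal state} minimizes $e$ over symbols of degree at most $2n+1$. It will have bond dimension $D=2^n$. Let $\Delta^2$ be its energy variance per site. Define
\begin{align*}
K(x)&=\int_0^{\pi/2}\!\frac{d\alpha}{\sqrt{1-x\sin^2\alpha}},\\
T(X)&=\int_0^{\pi/2}\!\frac{d\alpha}{\sqrt{X+\sin^2\alpha}},\\
c(\mu)&=\frac2\pi\int_0^{\pi/2}\!\frac{d\alpha}{1+\mu\sin\alpha}=\frac2\pi\frac{\arccos\mu}{\sqrt{1-\mu^2}},
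\end{align*}
and, for $r>|\mu|$,
\begin{equation}\label{eq:N}
N(r,\mu)=\frac1{\pi T(r^2-\mu^2)}\int_\mu^\infty\frac{K(\mu^2-s^2)}{r+s}\,ds .
\end{equation}

\noindent\textbf{Theorem.} \emph{The optimal state is unique. It has $M>0$ precisely for $g<g_n$, where $1<g_n<\infty$. Put $\Delta_n=16e^{-\pi\sqrt{2n}}$ and let $n\to\infty$ with $(1-g)/\Delta_n\to\tau\ne-1$. Set $\mu=\tau$ if $\tau>-1$, and $\mu=-\tau$ if $\tau<-1$. Then $\Delta/\Delta_n\to1$, $(g_n-1)/\Delta_n\to1$, and the following hold.}

\emph{(i) $\eta_j/\Delta\to r_j$, where $0<r_1<r_2<\cdots$. For $j\ge2$, and for $j=1$ if $\mu\ge0$, $r_j$ is the unique root of $N(r,\mu)=j$. In all cases $\sum_j1/r_j=c(\mu)/2$.}

\emph{(ii) $M/\Delta^{1/8}\to\tilde M(\tau)$, which is zero for $\tau<-1$ and otherwise satisfies}
\begin{equation}\label{eq:M}
\tilde M(\tau)^8=2\exp\Big[-\frac{7\zeta(3)}{2\pi^2}+\int_0^\tau\frac{1-c(s)^2}{s}\,ds\Big].
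\end{equation}

\emph{(iii) $S+\frac1{12}\log\Delta\to\tilde S(\tau)$, given by Eq.~\eqref{eq:S}.}\vspace{0.1cm}

By (i), $\epsilon_1/\Delta$ tends to $r_1+r_2$ on the ordered side and to $r_1$ on the symmetric side. Likewise $\delta/\Delta$ tends to $\tilde\delta=r_3-r_2$ or $\tilde\delta=r_2-r_1$, which is positive. The three quantities \eqref{eq:hyp}, plotted against $(1-g)/\delta$, therefore converge to curves parametrized by $\tau$. This is the data collapse of Ref.~\cite{Vanhecke2019}.

We will also show that $\tau/\tilde\delta\to\pm\infty$ as $\tau\to\pm\infty$, where the exact Ising exponents are recovered. At the shifted transition,
\begin{equation}\label{eq:mf}
\tilde M\asymp(1+\tau)^{1/4}\asymp\Big(\frac{\tau}{\tilde\delta(\tau)}+\frac1{\tilde\delta(-1)}\Big)^{1/2},
\end{equation}
where $\asymp$ means that the ratio stays between positive constants.\vspace{0.2cm}

\noindent\emph{The optimal state.} We first determine the structure of the minimizer. The first step is analogous to the interpolation conditions of least-squares rational approximation \cite{Meier1967}. Write $B_a=(z-a)/(1-az)$.

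\vspace{0.1cm}\noindent\textbf{Lemma 1.} \emph{Let $\phi$ be optimal, of degree $d$, and put $m=(-1)^d(g-1)$, $b=1+g$. Then $0<\Delta<b$, and either $d=2n+1$ and $m>-\Delta$, or $d=2n$ and $m\ge\Delta$. There are $1>z_1>\dots>z_d>0$ with}
\begin{equation}\label{eq:phi}
\phi=(-1)^d\prod_jB_{z_j}^{(-1)^{d-j}} .
\end{equation}
\emph{With $w=z\prod_jB_{z_j}=e^{i\psi(k)}$ and $\psi(0)=0$,}
\begin{equation}\label{eq:equi}
h/\phi=Y-i(-1)^d\Delta\sin\psi ,
\end{equation}
\emph{where $Y$ is real, $Y(0)=m$ and $Y(\pi)=b$. The function $\rho=Y+\Delta\cos\psi$ is rational in $x$, positive on $[m^2,b^2]$ and increasing between its poles. Its finite zeros and poles are simple. They lie at $x(z_j)$, the zeros for odd $j$ and the poles for even $j$.}

\vspace{0.1cm}\noindent\emph{Proof.} A minimizer exists by compactness: a Blaschke factor whose zero approaches the circle tends to a constant almost everywhere. Write $\phi=\pm B_+/B_-$ with coprime real Blaschke products normalized by $B_\pm(1)=1$, and set $w=zB_+B_-=e^{i\psi}$. Equivalently $\phi=\pm f/f^*$, where $f$ is a real polynomial and $f^*=z^df(1/z)$.

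Consider the real, odd functions of $k$ that are rational with denominator $zff^*$ and a numerator of degree at most $2d+2$. They form a space of dimension $d+1$, which contains $\Im(h/\phi)$ and $\sin\psi$. Varying $f$ produces a $d$-dimensional subspace of variations of $\arg\phi$. These are the functions $\Im(zP_1/P_2)$, where $P_2$ is the denominator of $w$ and $\deg P_1<d$. They are orthogonal to $\sin\psi$, because $zP_1/(P_2w)$ is analytic outside the disk and vanishes at infinity. Stationarity makes them orthogonal to $\Im(h/\phi)$ as well. Hence
\[
h/\phi=Y+i\Gamma\sin\psi
\]
with a constant $\Gamma$. It is nonzero, since otherwise $\phi^2=h/\bar h$ would have a simple zero at $z=0$.

If $d\le2n-1$, we could multiply $\phi$ by $B_{a'}/B_a$. Stationarity at $a'=a$ would give $\Gamma w(a)=0$ for all $a\in(-1,1)$, which is impossible. If $d=2n$, we can multiply $\phi$ by $(-B_a)^{\pm1}$. As $a\to1$, the two choices change $e$ by $(1-a)(Y(0)\pm\Gamma)+o(1-a)$. So $Y(0)\ge|\Gamma|$ in that case.

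The functions $R_\pm=Y\pm\Gamma\cos\psi$ are rational in $x$, and
\[
R_+=\bar h\phi+\Gamma w,\quad R_-=h/\phi-\Gamma w,\quad R_+R_-=x-\Gamma^2 .
\]
Comparing pole orders at $z=0$ in $R_+-R_-=\Gamma(w+1/w)$ shows that $B_+(0)\ne0$. Thus the poles of $R_+$ correspond to the zeros of $zB_-$, and those of $R_-$ to the zeros of $B_+$. The zeros of $R_+$ are the poles of $R_-$, with at most one extra zero at $x=\Gamma^2$. Counting gives $\deg B_+-\deg B_-\in\{0,1\}$, and the extra zero is present exactly when $d$ is even.

Define $(\rho,\Delta)=(R_+,\Gamma)$ for odd $d$ and $(\rho,\Delta)=(R_-,-\Gamma)$ for even $d$. We identify $\Delta^2$ with the variance at the end. Then $\rho=P_3/P_4$ has no zero or pole on $[m^2,b^2]$, with $\deg P_3\le\lceil d/2\rceil$ and $\deg P_4\le\lfloor d/2\rfloor$. Choose $P_4>0$ on that interval. The mean of $\rho$ over $k$ is $-e>0$, so $\rho>0$ there.

Since $y=|\rho-\Delta e^{i\psi}|$, we have $\rho+|\Delta|\ge y$, with equality where $\Delta\cos\psi=-|\Delta|$. The phase $\psi$ increases from $0$ to $(d+1)\pi$ on $[0,\pi]$. Counting interior contacts twice, we find $d+1$ positive zeros of
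\[
U(y)=P_3(y^2)+(|\Delta|-y)P_4(y^2).
\]
As $\deg U\le d+1$, there are no others. If $\Delta<0$, the smallest zero is a simple one at $k=0$. Since $U(-b)>0$, $U$ would be negative just to the right of it, a contradiction. So $\Delta>0$.

At $\psi=\pi$ we have $Y=y=\rho+\Delta$. From there on $y>\Delta$, so $Y$ cannot vanish and $Y(\pi)=b$. This fixes the sign of $\phi$ and gives $Y(0)=m$. Positivity of $\rho$ at $k=0$ gives $m>-\Delta$.

Because $U$ has only positive zeros, the Hermite--Biehler theorem gives
\[
\rho+\Delta=y\,\frac{U(-y)+U(y)}{U(-y)-U(y)}=c_0+c_\infty x+\sum_{i=1}^{\lfloor d/2\rfloor}\frac{c_ix}{x+x_i}.
\]
All constants here are positive, except that $c_\infty=0$ for even $d$. So $\rho$ has $d$ finite zeros and poles, which interlace. The largest is a zero and lies below $m^2$. They are the images of the zeros of $B_+B_-$, and Eq.~\eqref{eq:phi} follows.

Finally, each pair $(k,-k)$ contributes $4[\Im(h/\phi)]^2$ to the energy variance. The variance per site is therefore $\int_0^\pi4\Delta^2\sin^2\psi\,dk/2\pi=\Delta^2$. \hfill$\square$\vspace{0.1cm}

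The equation $Y^2+\Delta^2\sin^2\psi=x$ can be linearized. Put
\[
\Omega(x)=\frac{K(x/\Delta^2)}\Delta,\qquad\omega(x)=\frac{K(\Delta^2/x)}{\sqrt x},
\]
and $t_d=(-1)^d\log g$, which has the sign of $m$. We regard $x$ as a function of complex $k$.

\vspace{0.1cm}\noindent\textbf{Lemma 2.} \emph{Where $y>\Delta$, the integral $I(k)=\int_0^{\psi(k)}(x-\Delta^2\sin^2\alpha)^{-1/2}d\alpha$ equals}
\begin{align}
I(k)={}&\frac1\pi\int_{t_d}^\infty\frac{\Omega(x(it))\sin k}{\cosh t-\cos k}\,dt\nonumber\\
&+\frac{2d+2}\pi\int_0^\infty\frac{\omega(x(\pi+it))\sin k}{\cosh t+\cos k}\,dt .\label{eq:I}
\end{align}
\emph{Moreover $Q_d(g,\Delta)=0$, where}
\[
Q_d=\int_{t_d}^\infty\!\Omega(x(it))\,dt-(2d+2)\!\int_0^\infty\!\omega(x(\pi+it))\,dt .
\]

\noindent\emph{Proof.} The point $(w,Y)$ lies on the curve
\begin{equation}\label{eq:curve}
(2wY)^2=4xw^2+\Delta^2(1-w^2)^2,
\end{equation}
which is elliptic unless $x=0$ or $x=\Delta^2$. The function $I$ is the integral of the holomorphic differential $dw/(iwY)$ from $(1,\sqrt x)$ to this point. It therefore continues analytically to the half-strip $0<\Re k<\pi$, $\Im k>0$, which $x$ maps onto the upper half-plane. We find its boundary values.

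On the real axis $I$ is real. This needs an argument only where $y\le\Delta$. There $|\sin\psi|\le y/\Delta$ forces $\psi\le\pi/2$, and at $y=\Delta$ positivity of $\rho$ gives $Y=\Delta\cos\psi>0$. So $I$ is regular at $y=\Delta$, and the point stays on one half of a real oval, across which the integral runs from $0$ to $2\Omega$. In particular $I(0)=0$ if $m>0$, and $I(0)=2\Omega(m^2)$ if $m<0$.

On the vertical sides $w$ and $Y$ are real, $|w|<1$, and the differential is imaginary. On $\Re k=\pi$ this gives $\Re I=(2d+2)\omega$. On $\Re k=0$, as long as $x>0$, the right side of Eq.~\eqref{eq:curve} is positive. Thus $2wY$ keeps the sign of $m$, and
\[
I=(1-\sgn m)\Omega+\int_w^1\frac{2i\sgn(m)\,dw'}{\sqrt{4xw'^2+\Delta^2(1-w'^2)^2}}.
\]
Continue this formula around $x=0$ through the upper half-plane. The radicand becomes negative on an interval ending at $w'=1$, which contributes the real amount $\sgn(m)\Omega(x)$. Hence $\Re I=\Omega(x)$ for small negative $x$. This persists for all $x<0$, because the point remains on one real oval.

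If $m=0$, we measure $I$ from the point $Y=0$ of the oval instead. Near $k=0$ this gives $I=\Omega-\int_0^YdY'/(\Delta^2\sin\psi'\cos\psi')$, where $\Delta\sin\psi'=y\sqrt{1-Y'^2/x}$ and $Y=O(k^2)$. The integral is imaginary for imaginary $k$, so again $\Re I=\Omega$.

As $z\to0$, the integral from the nearby point with $w=0$ is $O(z)$. It differs from $I$ by a fixed combination of complete elliptic integrals, which is $O(|x|^{-1/2}\log|x|)$. So $I$ decays exponentially in $\Im k$. The only boundary singularity is a logarithmic one at $x=0$.

Reflect $I$ in the real axis. Poisson's formula for the strip gives Eq.~\eqref{eq:I}, on all of $0<k<\pi$ for the continued function. The imaginary part of $\oint I\,dk=0$ around the half-strip gives $Q_d=0$. \hfill$\square$\vspace{0.1cm}

We record a consequence, the \emph{sheet rule}. At $z_j$, Lemma 1 gives $2wY=(-1)^j\Delta$, whereas $2wY$ has the sign of $m$ for $0\le x<m^2$. Hence $x(z_j)<0$ for $j\ge2$, and also for $j=1$ if $m\ge0$.

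The function $Q_d$ is strictly decreasing in $\Delta$ on its domain, where $\Delta\ge-m$. So $g$ and $d$ determine $\Delta$, and Eq.~\eqref{eq:I} then determines $\psi$ and the $z_j$.

The two values of $d$ exclude each other. For $g\le1$ only $d=2n+1$ is possible. For $g>1$, Lemma 1 requires $Q_{2n+1}(g,g-1)>0$ in the odd case and $Q_{2n}(g,g-1)\le0$ in the even case. These two numbers are equal. To see this, apply Cauchy's theorem on the half-strip to $\omega(x(k))$ with $\Delta=g-1$, using that $\Re\omega=\Omega$ for $0<x<\Delta^2$ and $\Re\omega=0$ for $x<0$.

This proves uniqueness. It also shows that the set of $g$ with odd $d$ is open, that the $z_j$ are smooth on it, and that $m/\Delta\to-1$ at any boundary point $g>1$. The set is bounded: for $\Delta=g-1\to\infty$, the first term of $Q_{2n}$ is $O(1/g)$ and the second is at least of order $(\log g)/g$.\vspace{0.2cm}

\noindent\emph{Correlation length.} We now take the limit of the theorem. Substitute $s=2\sqrt g\sinh(t/2)$ in $Q_d$, so that $x(it)=m^2-s^2$ and $\Omega\simeq s^{-1}\log(4s/\Delta)$ for $s\gg\Delta$. For $\Delta\to0$ with $m/\Delta$ bounded, this gives
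\[
2Q_d=\log^2(16/\Delta)-\pi^2d+O(1+d\Delta).
\]
For fixed small $\theta>0$ and large $n$, $Q_d$ is thus positive at $(1-\theta)\Delta_n$, if that value is in its domain, and negative at $\max\{(1+\theta)\Delta_n,-m\}$. Monotonicity gives $\Delta/\Delta_n\to1$. By Lemma 1, $d$ is eventually odd if $\tau>-1$ and even if $\tau<-1$, and $m/\Delta\to\mu$. At $g=1$, $\rho$ is a best uniform rational approximant of $\sqrt x$, and the value of $\Delta_n$ agrees with Stahl's rate \cite{Stahl1993}.

Use the variables $p=(2/\Delta)\tan(k/2)$ and $r_j^{(n)}=(2/\Delta)\tanh(\eta_j/2)$, so that
\[
\psi=k+\sum_j2\arctan(p/r_j^{(n)}).
\]
In Eq.~\eqref{eq:I} we have $\Omega\le C\log(2+|t|/\Delta)/(\Delta+|t|)$. For $k\le\pi/2$ the second term is $O(kd)$, and $d=O(\log^2\Delta)$. Since $\psi\le yI$ where $y>\Delta$, and $\psi\le(d+1)\pi$ always,
\begin{equation}\label{eq:bound}
\psi(k)\le C\log^2(2+k/\Delta),\qquad0\le k\le\pi .
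\end{equation}
Dominated convergence gives
\begin{equation}\label{eq:J}
\Delta I\to J(p)=\frac2\pi\int_\mu^\infty K(\mu^2-s^2)\frac{p\,ds}{p^2+s^2}.
\end{equation}

By Eq.~\eqref{eq:bound}, at most $C\log^2(2+p)$ of the $r_j^{(n)}$ lie below $p$. Along a subsequence, therefore, $r_j^{(n)}\to r_j\in[0,\infty]$ and $\psi\to\Psi=\sum_j2\arctan(p/r_j)$, with uniformly small tails. We have $r_1>0$. Indeed, if $|\mu|<1$ then $\Psi\le\pi/2$ for small $p$, and if $\mu\ge1$ then $J(0^+)=0$. All $r_j$ are finite because $pJ\to\infty$. As $J$ determines $\Psi$, and $\Psi$ determines the $r_j$, the whole sequence converges.

Work now in units $\Delta=1$, with $x=\mu^2+p^2$. The limits $w=e^{i\Psi}$ and
\[
\rho=(1+\mu)\prod_j(1+p^2/r_j^2)^{(-1)^{j+1}}
\]
are meromorphic in $p$ and satisfy $2\cos\Psi=\rho+(1-x)/\rho$. The right side has at most simple poles, so the $r_j$ are distinct. The limit still lies on the curve \eqref{eq:curve}, with elliptic integral $J$, and it obeys the sheet rule.

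The elliptic integral up to the point $w=0$, $2wY=1$ is
\[
I_0=\int_0^1\!\frac{2i\,dw}{\sqrt{4xw^2+(1-w^2)^2}}=\frac i\pi\int_0^\infty\frac{K(-X)}{X+x}\,dX .
\]
The second form is Cauchy's formula with the jump found in Lemma 2. Subtracting it from Eq.~\eqref{eq:J} gives
\[
J-I_0=\frac2\pi\int_\mu^\infty\frac{K(\mu^2-s^2)}{p+is}\,ds .
\]
At $p=ir$ with $r>|\mu|$, this equals $-2iTN$.

The real oval has period $4iT$, and its two points with $w=0$ are half a period apart. So the $r_j>|\mu|$ are exactly the points where $N$ is an integer, and that integer has the parity of $j$. At such a point $\partial_rN=1/(2T\Res_rY)$. This is positive, because $2Y=\rho+(x-1)/\rho$ and $\rho$ increases with $x$. Hence $N$ crosses every integer upwards, and at most once. As $r\downarrow|\mu|$, $N$ tends to $0$, $\frac12$ or $1$ for $\mu>0$, $\mu=0$ or $\mu<0$. The parity and the sheet rule then give $N(r_j,\mu)=j$.

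For the sum rule, note that $\sum_j2/r_j=\Psi'(0)=\mu J'(0)$. For $\mu>0$, insert the definition of $K$ and put $s=\mu/q$:
\[
\mu J'(0)=\frac2\pi\int_0^{\pi/2}\!\!d\alpha\int_0^1\!\frac{q\,dq}{\sqrt{q^2+\mu^2\sin^2\alpha\,(1-q^2)}}=c(\mu).
\]
For either sign of $\mu$, integration by parts gives
\[
\mu J'(0)=1-\frac{4\mu}\pi\int_\mu^\infty\frac{dK}{dx}(\mu^2-s^2)\,ds .
\]
This is analytic for $\mu>-1$, so the identity extends to negative $\mu$, and to $\mu=0$ by continuity. This proves (i).

For $\mu\to\infty$, put $r^2=\mu^2(1+a^2/\log^2\mu)$ with $a$ fixed. The integral in Eq.~\eqref{eq:N} is asymptotic to $(\log\mu)/\mu$, so $N\to2a/\pi^2$. Hence
\[
r_j-\mu\sim\frac{\pi^4j^2\mu}{8\log^2\mu}.
\]
This is a quadratic spacing of the kind observed in Ref.~\cite{Rams2015}. It gives $|\tau|/\tilde\delta\asymp\log^2|\tau|$ and $\nu=1$. It also yields the linear extrapolation of Ref.~\cite{Rams2018} with definite slopes. For large $|\tau|$, the error of $\epsilon_1$ is asymptotic to $\delta$ on the ordered side and to $\delta/3$ on the symmetric side.

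For $\mu\downarrow-1$, the logarithmic singularity of $K$ at $s=0$ gives
\[
N(r,\mu)=N(r,1)+1-\frac{\sqrt{1-\mu^2}}{rT}+o(\sqrt{1+\mu}).
\]
Here $T=T(r^2-1)=K(r^{-2})/r$, and we used its Cauchy representation $\pi T=\int_{-1}^1K(1-s^2)\,ds/(r+s)$. To leading order, each $r_j$ with $j\ge2$ is therefore shifted by $\sqrt{1-\mu^2}/G(r_j)$, where $G=rT\,\partial_rN(r,1)$. Explicitly,
\[
G(r)=\frac1\pi\int_1^\infty K(1-s^2)\Big[\frac{\ell(r)}{r+s}+\frac s{(r+s)^2}\Big]ds,
\]
with $\ell=-d\log K(r^{-2})/d\log r$. Since $K$ has positive Taylor coefficients, $\ell$ is positive and decreasing. So $G$ is positive and strictly decreasing, and $r_3$ is shifted more than $r_2$:
\begin{equation}\label{eq:dsq}
\tilde\delta(\tau)-\tilde\delta(-1)\asymp\sqrt{1+\tau}.
\end{equation}

\noindent\emph{Order parameter.} For even $d$ the symbol $-\phi/z$ has nonzero winding number, and $M=0$. For odd $d$, Szeg\H o's theorem gives
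\begin{equation}\label{eq:szego}
M^2=\prod_{i,j}(1-z_iz_j)^{e_ie_j},\qquad e_j=(-1)^{j+1}.
\end{equation}
This product obeys an exact differential equation. Write $\tau=m/\Delta$ also at finite $n$, and put $u=\Delta\psi'(0)$, $v=\Delta\psi'(\pi)$.

\vspace{0.1cm}\noindent\textbf{Lemma 3.} \emph{For odd $d$,}
\begin{align}
\frac{d\tau}{dg}&=-\frac{2v}{\Delta(bv-mu)}<0,\label{eq:tau}\\
\frac d{d\tau}\log\frac M{(\Delta b)^{1/8}}&=\frac1{8\tau}\Big(1-\frac{u^2}g\Big)+\frac{\Delta uv}{8gb}.\label{eq:ode}
\end{align}

\noindent\emph{Proof.} By continuity we may assume $g\ne1$. Let a dot denote $\partial_g$ at fixed $k$, and put $\lambda=\dot\Delta/\Delta$. The derivative at fixed $x/\Delta^2$ is
\[
\mathcal D=\partial_g-\frac\gamma{\sin k}\partial_k,\qquad\gamma=\frac{\dot x-2\lambda x}{2g}.
\]
We claim that the rational function $\sin k\,\mathcal D\psi/Y$ has no poles. The simple poles of $\mathcal D\psi$ at $z_j^{\pm1}$ are poles of $Y$, and the ratio is bounded at $z=0,\infty,\pm1$. At a zero of $Y$, use
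\[
(Y/\Delta)\,\mathcal D(Y/\Delta)=-\sin\psi\cos\psi\,\mathcal D\psi .
\]
There $\sin\psi\ne0$, since $x\ne0$ on the unit circle. Also $\cos\psi\ne0$, since $R_+R_-$ has no double zero in $x$. So the function is a constant $\kappa$:
\begin{equation}\label{eq:flow}
\dot\psi=(\kappa Y+\gamma\psi')/\sin k .
\end{equation}

We have $\gamma(0)=-m(1+\lambda m)/g$ and $\gamma(\pi)=b(1-\lambda b)/g$. Regularity of Eq.~\eqref{eq:flow} at $k=0,\pi$ requires
\[
\kappa g\Delta=u(1+\lambda m)=-v(1-\lambda b).
\]
Thus $\lambda(bv-mu)=u+v$, so $bv-mu$ never vanishes. It is positive for $m\le0$, and hence also for $m>0$ by continuity. Equation~\eqref{eq:tau} follows from $\dot\tau=-(1+\lambda m)/\Delta$ and $m+b=2$.

Taking residues in Eq.~\eqref{eq:flow} at $z_j$ gives
\[
\dot z_j=\frac{2z_j\gamma(z_j)-\kappa\Delta e_j\Res_{z_j}(1/w)}{z_j-1/z_j}.
\]
By Eq.~\eqref{eq:szego}, $\partial_g\log M^2=-2\sum_je_j\dot z_j\Lambda(z_j)$, where $\Lambda(z)=\sum_ie_iz_i/(1-z_iz)$. Put $\Lambda_\pm=\Lambda(\pm1)$.

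The terms with $\kappa$ are $2\kappa\Delta$ times the residues of $z\Lambda/[(z^2-1)w]$ at the $z_j$. The only other poles of this function are at $z=\pm1$, so these terms sum to $-\kappa\Delta(\Lambda_++\Lambda_-)$.

In the terms with $\gamma$, insert $4z\gamma=\gamma(0)(1+z)^2-\gamma(\pi)(1-z)^2$ and symmetrize the double sum, using
\[
\frac{1\pm z_i}{1\mp z_i}+\frac{1\pm z_j}{1\mp z_j}=\frac{2(1-z_iz_j)}{(1\mp z_i)(1\mp z_j)}.
\]
Altogether,
\[
\partial_g\log M^2=\gamma(0)\Lambda_+^2-\gamma(\pi)\Lambda_-^2-\kappa\Delta(\Lambda_++\Lambda_-).
\]
The $k$-derivative of Eq.~\eqref{eq:equi} at $0$ and $\pi$ gives $2m\Lambda_+=g-u$ and $2b\Lambda_-=g+v$. Therefore
\[
\frac{d\log M}{d\tau}=\frac\Delta{8g}\Big[\frac{g^2-u^2}m-\frac{u(g^2-v^2)}{bv}\Big].
\]
Combining this with $d\log(\Delta b)/d\tau=-\Delta(1+gu/bv)$ gives Eq.~\eqref{eq:ode}. \hfill$\square$\vspace{0.1cm}

On each interval with odd $d$, $\tau$ is decreasing and exceeds $-1$. Such an interval cannot begin at some $g>1$, where $\tau$ would tend to $-1$. So there is a single interval $(0,g_n)$, and the limit taken above gives $(g_n-1)/\Delta_n\to1$.

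As $g\to0$, the sheet rule gives $z_j<g$. Hence $M\to1$, $\Delta\to0$ and $\tau\to\infty$. For $\tau>0$, integrating Eq.~\eqref{eq:ode} from this end gives
\begin{equation}\label{eq:int}
\log\frac{M^8}{\tau\Delta b}=\int_\tau^\infty\frac ug\Big(\frac u{\tau'}-\frac{\Delta v}b\Big)d\tau'.
\end{equation}
Here $v\le u$ because all $z_j>0$, and $u\le g$ because $\Lambda_+>0$. So the integrand lies between $0$ and $u/\tau'$.

To bound $u=m\Delta I'(0)$, use $Q_d=0$ in the second term of Eq.~\eqref{eq:I}, together with $K(-X)\le CX^{-1/4}$:
\[
u\le Cm\Delta^{1/2}\!\int_m^\infty\frac{s^{-2}+s^{-1}}{(s^2-m^2)^{1/4}}\,ds\le C'\tau^{-1/2}.
\]
This bound is uniform in $n$. By (i), $u\to c(\tau)$ at each fixed $\tau$. Dominated convergence in Eq.~\eqref{eq:int} gives
\begin{equation}\label{eq:Mpos}
\tilde M(\tau)^8=2\tau\exp\int_\tau^\infty c(s)^2\,\frac{ds}s,\qquad\tau>0 .
\end{equation}

We can continue through $\tau=0$ with Eq.~\eqref{eq:ode}. Its right side is locally bounded for $\tau>-1$, uniformly in $n$, because
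\[
(1-u^2/g)/\tau=\Delta(1+4\Lambda_+-4m\Lambda_+^2/g)
\]
and $0<\Lambda_+\le1/\eta_1$. In the limit, $8\tau\,d\log\tilde M/d\tau=1-c^2$.

It remains to fix the constant. For $\tau=\cos\theta\in(0,1)$, the integral in Eq.~\eqref{eq:Mpos} is
\[
\frac1{\pi^2}\Big[\int_0^\infty\frac{\alpha^2d\alpha}{\sinh\alpha}+\int_0^{2\theta}\frac{\alpha^2d\alpha}{\sin\alpha}\Big].
\]
The first term in the bracket is $7\zeta(3)/2$. As $\tau\to0$, the second is $-\pi^2\log\tau-7\zeta(3)+o(1)$, by partial integration and the Fourier series of $\log\tan(\alpha/2)$. This proves (ii).

Equation~\eqref{eq:Mpos} gives $\tilde M\sim(2\tau)^{1/8}$ for large $\tau$, which is Pfeuty's result \cite{Pfeuty1970}. Near $\tau=-1$ we have $c^2=2/(1+\tau)+O((1+\tau)^{-1/2})$, so $\tilde M\asymp(1+\tau)^{1/4}$. With Eq.~\eqref{eq:dsq}, this proves Eq.~\eqref{eq:mf}.

At fixed $n$ the transition is of mean-field type in $g$ itself. As $g\uparrow g_n$, the sheet rule keeps $z_j<1/g$ for $j\ge2$. Comparing $\rho$ at $k=0$ and $k=\pi$ gives $1+\tau\asymp(1-z_1)^2$. Then $M^2\asymp1/u\asymp(1+\tau)^{1/2}$, and Eq.~\eqref{eq:tau} gives $1+\tau\asymp(g_n-g)^2$. Hence $M\asymp(g_n-g)^{1/2}$.

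As a check, $n=0$ is the product state with $z_1=g/2$, $\Delta=g^2/4$ and $M^2=1-g^2/4$. At $g=1$ it has $M^8/\Delta=81/64\approx1.27$, already close to $\tilde M(0)^8\approx1.31$.\vspace{0.2cm}

\noindent\emph{Entanglement entropy.} Let $P_+$ project on nonnegative powers of $z$, let $P_-=1-P_+$, and put
\[
A[\phi]=P_-\phi P_++P_+\bar\phi P_- .
\]
The half-chain entropy is $S=\frac12\Tr F(A[\phi])$, where $F(s)$ is the binary entropy of $(1+\sqrt{1-s^2})/2$. The function $F$ is continuously differentiable on $[-1,1]$.

Fix $\tau_0\ne0$. We compare with the exact ground state $\phi^{\rm ex}$ at the field $g'$ given by $2(1-g')/(1+g')=\tau_0\Delta$. From its known entanglement spectrum \cite{Peschel2004}, its entropy is $S_0-\frac1{12}\log\Delta+o(1)$. Here $S_0=\frac1{12}\log(8/|\tau_0|)$, reduced by $\frac12\log2$ if $\tau_0>0$.

In the variable $p$, the projections $P_\pm$ become the Hardy projections of the line, for every $\Delta$. The symbols converge, with all derivatives on compact sets, to
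\[
\Phi=\mp\prod_j\Big(\frac{r_j+ip}{r_j-ip}\Big)^{\pm e_j},\qquad\Phi^{\rm ex}=-\frac{\tau_0+ip}{\sqrt{\tau_0^2+p^2}},
\]
with the upper signs for $\tau>-1$. Hence $A[\phi^{\rm ex}]\to A[\Phi^{\rm ex}]$ strongly. We show that $A[\phi-\phi^{\rm ex}]$ converges in trace norm to $V=A[\Phi-\Phi^{\rm ex}]$.

If a function $\chi$ is supported in $|k|\le L$, then
\[
\|A[\chi]\|_1\le C\sup(|\chi|+L^2|\chi''|).
\]
For $L$ of order one this follows from $\|A[\chi]\|_1\le C\sum_r|r\hat\chi_r|$. The general case follows by M\"obius invariance \cite{Peller2003}.

For $k\gg\Delta$, Eq.~\eqref{eq:equi} gives $\phi=(h/y)e^{\pm i\arcsin(\Delta\sin\psi/y)}$. Since $\psi'$ is a sum of Poisson kernels, $k\psi'\le\psi$ and $k^2|\psi''|\le2\psi$. By Eq.~\eqref{eq:bound}, a smooth dyadic piece of $\phi-\phi^{\rm ex}$ at $|k|\sim2^l\Delta$ therefore contributes at most $Cl^42^{-l}$ to the trace norm. This is summable uniformly in $n$, and each piece converges. The claim follows.

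For trace-class self-adjoint operators, $\partial_s\Tr F(A+sV)=\Tr VF'(A+sV)$. Trace-norm convergence of the first factor and strong convergence of the second give
\begin{equation}\label{eq:S}
\tilde S(\tau)=S_0+\frac12\int_0^1\Tr\big[VF'(A[\Phi^{\rm ex}]+sV)\big]\,ds .
\end{equation}
This proves (iii).

For large $|\tau|$, choose $\tau_0=\tau$. Then all $r_j>|\tau|$, and Eq.~\eqref{eq:J} gives $\Psi\le C\log^2(|\tau|+p)$. The same dyadic estimate, started at $p\sim|\tau|$, yields $\|V\|_1=O(|\tau|^{-1}\log^4|\tau|)$. So $\tilde S$ approaches the exact off-critical form $S_0$, with central charge $1/2$.\vspace{0.2cm}

\noindent\emph{Conclusions.} For optimal real Gaussian MPS of the Ising chain, the scaling hypothesis is a theorem, with explicit limits for the transfer-matrix spectrum, the magnetization and the entropy. The scale $\Delta_n=16\exp(-\pi\sqrt{2\log_2D})$ is not a power of $D$, yet the collapse in $\delta$ holds. This supports the choice of an intrinsic scaling variable in Ref.~\cite{Vanhecke2019}. The exponent at the shifted transition depends on that choice: it is $1/2$ for $\delta$ and $1/4$ for the square root of the energy variance.

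We obtained the collapse in $\delta$ as a curve parametrized by $\tau$, and have not shown that $\tau/\tilde\delta(\tau)$ is globally monotone. The main open problem is the corresponding theorem for unrestricted MPS, whose scaling functions need not equal ours. The classical transfer matrix, the Potts model and $\lambda\phi^4$ theory also remain open.

\end{document}
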